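\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimpf}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\hhom}[1]{\textnormal{\textsc{Hom}-$#1$}}
\newcommand{\shom}[1]{\textnormal{$\Gamma$-\textsc{Hom}-$#1$}}
\newcommand{\mhom}[1]{\textnormal{$\Gamma$-\textsc{MHom}-$#1$}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Dichotomy theorems for $\Gamma$-switchable $H$-colouring with arbitrary groups and multiple edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
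\maketitle

\begin{abstract}
Let $\Gamma$ be a group of permutations of the edge colours. We study the problem of deciding whether an edge-coloured graph $G$ can be switched, using $\Gamma$, so that it maps to a fixed target $H$. Brewster, Kidner and MacGillivray proved a dichotomy when $\Gamma$ is transitive and both graphs are simple. We remove these hypotheses. For every $\Gamma$ and every $H$, the problem is polynomial-time solvable or NP-complete, even if $G$ has parallel edges. We also determine exactly which groups admit a structural dichotomy: the transitive groups when $G$ is simple, and the transitive Abelian groups when $G$ may have parallel edges. For these groups we describe all tractable targets. For every other group, the targets encode all constraint satisfaction problems, and the tractable ones cannot be recognized in polynomial time unless $\mathrm{P}=\mathrm{NP}$. For simple inputs the classification extends to $(m,n)$-mixed graphs.
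\end{abstract}

\section{Introduction}\label{sec:intro}

For a fixed graph or digraph $H$, the problem \hhom{H} asks whether an input $G$ has a \emph{homomorphism} to $H$, that is, a vertex map preserving adjacency. For undirected graphs the complexity can be read off from the target.

\begin{theorem}[\cite{HN}]
\hhom{H} is polynomial-time solvable if the graph $H$ is bipartite or has a loop, and is NP-complete otherwise.
\end{theorem}

Nothing so simple is available for digraphs~\cite{FV} or for edge-coloured graphs~\cite{BFHN}, since each of these classes encodes all constraint satisfaction problems. The situation can improve if the input may first be \emph{switched}, by repeatedly choosing a vertex and permuting the colours of its edges with an element of a fixed group $\Gamma$. Brewster, Kidner and MacGillivray proved the following.

\begin{theorem}[\cite{BKM}]\label{thm:BKM}
Let $\Gamma\le S_m$ be transitive and let $H$ be a simple $m$-edge-coloured graph. Deciding whether a simple $m$-edge-coloured graph can be switched to have a homomorphism to $H$ is polynomial-time solvable if $H$ is $\Gamma$-homomorphically equivalent to $K_1$ or to a single edge, and is NP-complete otherwise.
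\end{theorem}

They propose dropping transitivity, admitting arcs, and admitting loops and parallel edges. We treat all of these extensions, and we find the exact range of groups for which a theorem of this kind holds for edge-coloured graphs.

\subsection{Preliminaries}

We use the mixed graphs of Ne\v{s}et\v{r}il and Raspaud~\cite{NR}, with the general switching operation of Sen, Sopena and Taruni~\cite{SST}. Fix a non-empty finite set $\Omega$ of \emph{types}, with an involution $t\mapsto t^*$ that has $m$ fixed points and $n$ two-element orbits. A fixed point is an edge colour. A two-element orbit is an arc colour with its two directions.

A \emph{mixed graph} $G$ has a finite non-empty vertex set and, for each ordered pair $(u,v)$ of vertices, a set $G(u,v)\subseteq\Omega$, where $G(v,u)=G(u,v)^*$. If $t\in G(u,v)$, then $v$ is a \emph{$t$-neighbour} of $u$. We call $G$ \emph{loopless} if every $G(u,u)$ is empty, and \emph{simple} if moreover $|G(u,v)|\le1$ for all $u,v$. Terms such as connected, bipartite and girth refer to the underlying graph, whose edges are the pairs with $G(u,v)\neq\emptyset$. When $n=0$ we speak of \emph{$m$-edge-coloured graphs}. A \emph{homomorphism} $f:G\to H$ is a vertex map with $G(u,v)\subseteq H(f(u),f(v))$ for all $u,v$.

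Let $\Gamma$ be any group of permutations of $\Omega$. For $\pi\in\Gamma$ put $\pi^*(t)=(\pi(t^*))^*$; these permutations form a group $\Gamma^*$. \emph{Switching} a loopless $G$ at $u$ with $\pi\in\Gamma$ replaces $G(u,v)$ by $\pi G(u,v)$, and hence $G(v,u)$ by $\pi^*G(v,u)$, for every $v$. We write $G\to_\Gamma H$ if some sequence of switches turns $G$ into a mixed graph with a homomorphism to $H$.

Switches at the two ends of an edge need not commute. Let $N$ be the group generated by the commutators $\pi\rho^*\pi^{-1}(\rho^*)^{-1}$ with $\pi,\rho\in\Gamma$. It is normal in $\langle\Gamma,\Gamma^*\rangle$, and $N^*=N$. Let $\Ob$ be the set of orbits of $N$, and $\bar t$ the orbit of $t$. The involution and the groups $\Gamma,\Gamma^*$ all act on $\Ob$, and there $\Gamma$ commutes with $\Gamma^*$. Replacing each type $t$ by $\bar t$ turns $G$ into a mixed graph $\Gb$ over $\Ob$.

For $n=0$ we have $\Gamma^*=\Gamma$, and $N$ is the commutator subgroup. In that case $\Gb$ is the Abelianization of~\cite{BKM}, and $\Gamma$ is transitive on $\Ob$ exactly when it is transitive on $\Omega$.

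For mixed graphs $F,F'$ over $\Ob$, with loops allowed, we write $F\to_\Gamma F'$ if there are a map $f$ and elements $\pi_v\in\Gamma$ such that
\[
\pi_u\pi_v^*F(u,v)\subseteq F'(f(u),f(v))\qquad\text{for all }u,v\in V(F).
\]
This relation is transitive. If it holds in both directions, $F$ and $F'$ are \emph{$\Gamma$-homomorphically equivalent}.

\subsection{Switching homomorphisms and CSPs}

Fix $\Gamma$ and a mixed graph $H$, which may have loops and parallel edges. We consider two problems.

\begin{quote}
\shom{H}\\
\textbf{Instance:} A simple mixed graph $G$.\\
\textbf{Question:} Does $G\to_\Gamma H$ hold?
\end{quote}
\begin{quote}
\mhom{H}\\
\textbf{Instance:} A loopless mixed graph $G$, parallel edges allowed.\\
\textbf{Question:} Does $G\to_\Gamma H$ hold?
\end{quote}

Earlier dichotomies for switching include those for pushing vertices of oriented graphs~\cite{KM}, for signed graphs~\cite{BFHN,BS}, and for certain non-Abelian groups~\cite{DMT}. The related $k$-colouring problem for mixed graphs is studied in~\cite{BKM2,LMW}. It is remarked in~\cite{BKM}, without a detailed proof, that the methods of~\cite{FV} make a simple classification unlikely for intransitive groups.

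For a finite relational structure $\mathbf B$, let $\CSP(\mathbf B)$ be the problem of deciding whether a given structure has a homomorphism to $\mathbf B$. A \emph{polymorphism} is a homomorphism $c:\mathbf B^k\to\mathbf B$. We call it \emph{cyclic} if $k\ge2$, $c(x,\dots,x)=x$ and $c(x_1,\dots,x_k)=c(x_2,\dots,x_k,x_1)$ identically; thus idempotence is part of the definition. A \emph{core} is a structure whose endomorphisms are all bijective. Every finite structure retracts onto a core. We use the following results.

\begin{theorem}\label{thm:tools}
Let $\mathbf B$ be a finite relational structure.
\begin{enumerate}
\item[(i)] {\rm\cite{Bul,Zhuk}} $\CSP(\mathbf B)$ is polynomial-time solvable if $\mathbf B$ has a polymorphism $s$ with $s(a,r,e,a)=s(r,a,r,e)$ identically, and is NP-complete otherwise.
\item[(ii)] {\rm\cite[Corollary 6.9]{CL}} Deciding whether a given structure, with its relations listed, has such a polymorphism $s$ is NP-complete.
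\item[(iii)] {\rm\cite{BJK,BK}} If $\mathbf B$ is a core with no cyclic polymorphism, then $\CSP(\mathbf B)$ is NP-complete.
\item[(iv)] {\rm\cite{Kun}} For every $g$, $\CSP(\mathbf B)$ reduces in polynomial time to its restriction to instances of girth greater than $g$.
\item[(v)] {\rm\cite{FV}} If the domain of $\mathbf B$ is a group and each relation is a coset of a subgroup of a power of that group, then $\CSP(\mathbf B)$ is polynomial-time solvable.
\end{enumerate}
\end{theorem}

In (iv), girth greater than $2$ means in particular that no tuple repeats a variable and no two constraints share two variables.

\subsection{Main Results and Organization}

A \emph{block} is a subset of $\Ob$ of the form $Kt$, where $K\le\Gamma$ and $t\in\Ob$. A mixed graph $F$ over $\Ob$ is \emph{basic} if each of its components is one of the following:
\begin{itemize}
\item a single vertex without loops;
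\item a single vertex $x$ such that $F(x,x)$ is a block;
\item two vertices $x,y$ without loops such that $F(x,y)$ is a block.
\end{itemize}
For a transitive Abelian $\Gamma\le S_m$, the colours can be identified with the elements of $\Gamma$, and the blocks are then the cosets of subgroups. Below, \emph{polynomially equivalent} refers to polynomial-time Turing reductions.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any group of permutations of $\Omega$. Let $\Pi(H)$ stand either for \shom{H} throughout or for \mhom{H} throughout.
\begin{enumerate}
\item[(a)] For every $H$, the problem $\Pi(H)$ is polynomial-time solvable or NP-complete.
\item[(b)] Suppose $\Gamma$ is transitive on $\Ob$, and in the case of \mhom{H} suppose also that $N$ is trivial. If $\Hb$ is $\Gamma$-homomorphically equivalent to a basic graph, then $\Pi(H)$ is solvable in linear time. Otherwise it is NP-complete, even for simple inputs of any prescribed minimum girth. This criterion can be tested in time polynomial in the size of $H$.
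\item[(c)] Suppose that $\Gamma$ is not transitive on $\Ob$, or else that $n=0$, $\Gamma$ is non-Abelian and $\Pi(H)$ is \mhom{H}. Then from any finite relational structure $\mathbf B$ one can compute, in polynomial time, a target $H$ such that $\Pi(H)$ and $\CSP(\mathbf B)$ are polynomially equivalent. In the intransitive case $H$ can be taken to be simple.
\end{enumerate}
\end{theorem}

If $H$ is simple, a basic graph that maps to $\Hb$ has no loops and only one-element blocks. So (b) contains Theorem~\ref{thm:BKM}. For connected signed graphs it gives the theorem of Brewster and Siggers~\cite{BS}. Combining (b) and (c) with Theorem~\ref{thm:tools}(i),(ii) shows that the hypotheses of (b) cannot be weakened for edge-coloured graphs, nor for mixed graphs with simple inputs.

\begin{corollary}\label{cor:sharp}
Assume $\mathrm P\ne\mathrm{NP}$, and fix $\Gamma$.
\begin{enumerate}
\item[(i)] The targets $H$ for which \shom{H} is polynomial-time solvable can be recognized in polynomial time if and only if $\Gamma$ is transitive on $\Ob$.
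\item[(ii)] For $m$-edge-coloured graphs, the targets $H$ for which \mhom{H} is polynomial-time solvable can be recognized in polynomial time if and only if $\Gamma$ is transitive and Abelian.
\end{enumerate}
\end{corollary}

Section~\ref{sec:all} proves (a), and Section~\ref{sec:trans} proves (b). The two cases of (c) are proved in Sections~\ref{sec:intrans} and~\ref{sec:multi}.

\section{A dichotomy for arbitrary $\Gamma$}\label{sec:all}

We first describe the effect of a sequence of switches. The use of commutators to change a single edge is taken from~\cite{BKM}.

\begin{lemma}\label{lem:switch}
Let $G$ and $G'$ be loopless mixed graphs on the same vertices. Then $G$ can be switched to $G'$ if and only if there are $\pi_v\in\Gamma$ such that for every pair $u\ne v$ we have $G'(u,v)=\nu\pi_u\pi_v^*G(u,v)$ for some $\nu\in N$, which may depend on the pair.
\end{lemma}

\begin{proof}
A sequence of switches acts on $G(u,v)$ by a product that interleaves the switches at $u$ with the starred switches at $v$. Modulo $N$ this product equals $\pi_u\pi_v^*$, where $\pi_w$ is the product of the switches at $w$.

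Conversely, switch each vertex $v$ once with $\pi_v$. This applies an element of $N\pi_u\pi_v^*$ to $G(u,v)$. The four switches $(v,\rho^{-1}),(u,\pi^{-1}),(v,\rho),(u,\pi)$ apply $\pi\rho^*\pi^{-1}(\rho^*)^{-1}$ to the types from $u$ to $v$, and they change no other unordered pair. These commutators generate the finite group $N$, so the pairs can be corrected one at a time.
\end{proof}

In particular,
\begin{equation}\label{eq:bar}
G\to_\Gamma H\iff\Gb\to_\Gamma\Hb\qquad\text{if $G$ is simple or $N$ is trivial.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For each non-empty $T\subseteq\Omega$ define a relation on $V(H)\times\Gamma$ by
\[
R_T=\{((x,\pi),(y,\rho)):\ \nu\pi\rho^*T\subseteq H(x,y)\text{ for some }\nu\in N\}.
\]
Then $R_{T^*}$ is the converse of $R_T$. By Lemma~\ref{lem:switch}, $G\to_\Gamma H$ if and only if the constraints $(u,v)\in R_{G(u,v)}$, one for each edge $uv$, can be satisfied. So \mhom{H} reduces to the CSP with all relations $R_T$, and \shom{H} reduces to the CSP with those $R_T$ that have $|T|=1$. In each case, every CSP instance of girth greater than $2$ arises from an input $G$. Now apply Theorem~\ref{thm:tools}(iv) and (i).
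\end{proof}

\section{A structural dichotomy for transitive $\Gamma$}\label{sec:trans}

In this section $\Gamma$, and hence $\Gamma^*$, is transitive on $\Ob$. All mixed graphs other than $G$ and $H$ are over $\Ob$. Since the two groups commute, an element of $\Gamma$ that fixes one point of $\Ob$ fixes every point. We begin with the tractable targets.

\begin{proposition}\label{prop:alg}
Let $F$ be a fixed basic graph. Whether $F'\to_\Gamma F$ can be decided in linear time, for inputs $F'$ that may have loops and parallel edges.
\end{proposition}

\begin{proof}
We may assume that $F'$ and $F$ are connected and that $F$ has an edge. Let $S=F(x,y)=Kt$ be its block, where possibly $x=y$. Each set $\beta^*S=K\beta^*t$ is an orbit of $K$, so it equals $S$ or is disjoint from $S$. The same holds for each $\alpha S$ with $\alpha\in\Gamma$, because if $\alpha S$ meets $S$ then $\alpha$ acts on $\Ob$ as an element of $K$. Applying the involution, $S^*$ has both properties too.

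Let $K_x$ and $K_y$ be the stabilizers in $\Gamma$ of $F(x,y)$ and $F(y,x)$. Define the \emph{state} of an input vertex $u$ to be $(f(u),K_{f(u)}\pi_u)$. For $s\in F'(u,v)$, the condition $\pi_u\pi_v^*s\in F(f(u),f(v))$ depends only on the states of $u$ and $v$. By the first paragraph, for each state of $u$ exactly one state of $v$ satisfies it. It therefore suffices to try each of the boundedly many states at one vertex, propagate along a spanning tree, and check all conditions.
\end{proof}

For hardness we use the switch graph (compare~\cite{KM,BG,BKM,SST}). Call a mixed graph $X$ \emph{closed} if it is equipped with an action of $\Gamma$ on its vertices such that
\begin{equation}\label{eq:closed}
X(\alpha p,\beta q)=\alpha\beta^*X(p,q)\qquad(\alpha,\beta\in\Gamma,\ p,q\in V(X)).
\end{equation}
If $X$ is closed, then $F\to_\Gamma X$ is equivalent to $F\to X$: replace $f(v)$ by $\pi_v^{-1}f(v)$.

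\begin{lemma}\label{lem:core}
$\Hb$ is $\Gamma$-homomorphically equivalent to a closed core $C$.
\end{lemma}

\begin{proof}
Let $X$ have vertex set $V(H)\times\Gamma$, with $t\in X((x,\pi),(y,\rho))$ when $\pi\rho^*t\in\Hb(x,y)$. It is closed under the action $\alpha(x,\pi)=(x,\pi\alpha^{-1})$. The maps $x\mapsto(x,1)$ and $(x,\pi)\mapsto x$ show that $X$ is $\Gamma$-homomorphically equivalent to $\Hb$.

Let $r$ retract $X$ onto a core $C$, and put $\varphi_\alpha(p)=r(\alpha p)$ for $p\in V(C)$. Then
\begin{equation}\label{eq:incl}
\alpha\beta^*C(p,q)\subseteq C(\varphi_\alpha(p),\varphi_\beta(q)).
\end{equation}
Suppose $\alpha_1\cdots\alpha_k=1$, and let $p'=\varphi_{\alpha_1}\cdots\varphi_{\alpha_k}(p)$. By~\eqref{eq:incl}, $C(p,q)\subseteq C(p',q)$ for all $q$. In particular $C(p,p)=C(p,p)^*\subseteq C(p,p')\subseteq C(p',p')$. So moving $p$ to $p'$ and fixing all other vertices is an endomorphism, which forces $p'=p$. It follows that $\alpha\mapsto\varphi_\alpha$ is an action. Applying~\eqref{eq:incl} to $\alpha^{-1}$ and $\beta^{-1}$ shows that equality holds there.
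\end{proof}

From now on $C$ is a closed core that has a cyclic polymorphism. Let $\cF$ be the set of operations obtained by composition from projections and cyclic polymorphisms of $C$. These are idempotent polymorphisms. By~\eqref{eq:closed}, each $\alpha\in\Gamma$ is an automorphism of $C$ up to a renaming of types. Conjugation by $\alpha$ therefore preserves the set of cyclic polymorphisms, and preserves $\cF$.

We recall the notion of absorption, due to Barto and Kozik~\cite{BK}. A \emph{subuniverse} is a non-empty set of vertices, or of tuples of vertices, that is closed under $\cF$. A subuniverse $Z$ \emph{absorbs} a subuniverse $P\supseteq Z$ if some $f\in\cF$ takes a value in $Z$ whenever all its arguments lie in $P$ and at most one lies outside $Z$. Write
\[
f\star g=f(g(x_{11},\dots,x_{1l}),\dots,g(x_{k1},\dots,x_{kl})).
\]
Using this operation one sees that absorption is transitive, and that any two absorptions have a common witness.

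An \emph{ideal} of a subuniverse $P$ is a non-empty $I\subseteq P$ such that every cyclic polymorphism takes a value in $I$ whenever all its arguments lie in $P$ and at least one lies in $I$. Ideals absorb $P$. Any two ideals intersect, so $P$ has a least ideal. For $P\subseteq V(C)$, the least ideal is invariant under the stabilizer of $P$ in $\Gamma$. If $P$ has no proper ideal, then neither has $P^k$. Indeed, fixing all but one coordinate of a member of an ideal of $P^k$ gives an ideal of $P$, so the coordinates can be changed freely one at a time.

The next lemma is a version of Zhuk's argument that centres absorb~\cite{Zhuk}; see also~\cite{Brady}.

\begin{lemma}\label{lem:centre}
Let $P$, $Q$ and $R\subseteq P\times Q$ be subuniverses, and suppose that $R(p)=\{q:(p,q)\in R\}$ is non-empty for all $p\in P$. If $Z=\{p:R(p)=Q\}$ is non-empty and $Q$ has no proper ideal, then $Z$ absorbs $P$.
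\end{lemma}

\begin{proof}
By idempotence, $Z$ is a subuniverse. Let $p'$ be the value of a cyclic polymorphism $c$ on a tuple with one entry $p\in P$ and all other entries in $Z$. Then
\[
R(p')\supseteq c(Q,\dots,Q,R(p),Q,\dots,Q)\supseteq R(p).
\]
No non-empty proper subset $I$ of $Q$ is an ideal. So there is a cyclic $c_I$ for which the second inclusion is strict whenever $R(p)=I$, whatever the position of $p$. List all the $c_I$, repeat the list $|Q|$ times, and take the $\star$-product. Evaluate it on a tuple with at most one entry outside $Z$, and follow that entry from the innermost operation outwards. Its set $R(\cdot)$ never shrinks, and it grows during each pass through the list until it equals $Q$. Hence the final value lies in $Z$.
\end{proof}

We need absorbing sets that are invariant under a group. The construction below follows the treatment of totally reflexive relations in Rosenberg's classification of maximal clones~\cite{Ros}. Invariant constructions of a similar kind are used for pseudo-loop lemmas in~\cite{BBKMP}.

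A \emph{complex} on $P$ is a family of subsets of $P$, called \emph{faces}, that contains all singletons and is closed under taking subsets. It is \emph{connected} if its two-element faces form a connected graph on $P$. It is \emph{compatible} if $f(\sigma_1,\dots,\sigma_k)$ is a face for all $f\in\cF$ and all faces $\sigma_i$.

\begin{lemma}\label{lem:complex}
Let $P\subseteq V(C)$ be a subuniverse, and let $K$ be its stabilizer in $\Gamma$. Suppose $P$ carries a connected, compatible, $K$-invariant complex $\Sigma$ with $P\notin\Sigma$. Then some proper $K$-invariant subuniverse absorbs $P$.
\end{lemma}

\begin{proof}
If $P$ has a proper ideal, take the least ideal. So assume it has none, and choose $\Sigma$ maximal with the stated properties. Let $h\ge2$ be the least size of a non-face. Let $\Sigma'$ consist of all $\sigma\subseteq P$ for which there is $y\in P$ such that
\[
\tau\cup\{y\}\in\Sigma\quad\text{for every $\tau\subseteq\sigma$ with $|\tau|\le h-1$.}
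\]
Then $\Sigma'$ is a $K$-invariant complex containing $\Sigma$. It is also compatible. Indeed, a subset of $f(\sigma_1,\dots,\sigma_k)$ with at most $h-1$ elements lies in some $f(\tau_1,\dots,\tau_k)$ with $\tau_i\subseteq\sigma_i$ and $|\tau_i|\le h-1$, so we may take $y=f(y_1,\dots,y_k)$. By maximality, $P\in\Sigma'$ or $\Sigma'=\Sigma$.

Suppose $P\in\Sigma'$, and let $Z$ be the set of all $y$ that witness this. It is non-empty and $K$-invariant, and it is disjoint from any non-face of size $h$. Lemma~\ref{lem:centre}, applied to
\[
\{(y,(p_1,\dots,p_{h-1})):\{y,p_1,\dots,p_{h-1}\}\in\Sigma\}\subseteq P\times P^{h-1},
\]
shows that $Z$ absorbs $P$, as required.

It remains to rule out $\Sigma'=\Sigma$. If $h=2$, this equality makes adjacency in $\Sigma$ transitive. Connectivity then makes every pair a face, a contradiction. So let $h\ge3$. Call an $h$-tuple \emph{bad} if its entries do not form a face. A bad tuple has distinct entries. The equality $\Sigma'=\Sigma$ says that, given a bad tuple and any $y\in P$, some entry can be replaced by $y$ so that the tuple stays bad.

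Name the entries of one bad tuple $1,\dots,h$, and fix a cyclic polymorphism $c$ of arity $k$. Call an $h\times k$ matrix over $\{1,\dots,h\}$ \emph{bad} if applying $c$ to its rows gives a bad tuple. Call a column \emph{rainbow} if its entries are distinct. Bad matrices exist by idempotence, and each has a rainbow column by compatibility. Given a bad matrix and any row vector $y$, some row can be replaced by $y$ so that the matrix stays bad.

Take a bad matrix $M$ with as few rainbow columns as possible. In each non-rainbow column $l$ choose a repeated entry $v_l$. Overwriting any entry of that column by $v_l$ leaves $v_l$ repeated. Suppose two columns $j\ne j'$ are rainbow. Choose $y$ with $y_j=M_{1j}$, $y_{j'}=M_{2j'}$, and $y_l=v_l$ for the non-rainbow columns $l$. Replacing any row by $y$ then reduces the number of rainbow columns, a contradiction. So exactly one column is rainbow. After rotating columns and permuting rows, it is the first column and it reads $1,\dots,h$.

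Now let $y$ be a row vector with $y_1=i$, such that no column $l\ge2$ can be made rainbow by overwriting one entry with $y_l$. Replacing a row other than row $i$ by $y$ leaves no rainbow column. Hence replacing row $i$ by $y$ keeps the matrix bad. We apply this rule in three stages:
\begin{enumerate}
\item with $y=(i,v_2,\dots,v_k)$ for $i=1,\dots,h$ in turn;
\item with $y=(i,2,\dots,2)$ for $i=1,\dots,h$ in turn;
\item with $y=(2,1,2,\dots,2)$.
\end{enumerate}
The rule applies in the last two stages because each column $l\ge2$ involves at most two values, while $h\ge3$. The resulting bad matrix has first rows $(1,2,\dots,2)$ and $(2,1,2,\dots,2)$. But $c$ takes the same value on these rows, a contradiction.
\end{proof}

We can now determine $C$.

\begin{theorem}\label{thm:unique}
Let $C$ be a closed core with a cyclic polymorphism and at least one edge. Then every vertex of $C$ has exactly one $t$-neighbour for each $t\in\Ob$.
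\end{theorem}

\begin{proof}
Write $n_t(U)$ for the set of $t$-neighbours of vertices in $U$. By~\eqref{eq:closed},
\begin{equation}\label{eq:nbr}
n_{\beta^*t}(p)=\beta\,n_t(p)\qquad\text{and}\qquad n_{\alpha t}(\alpha p)=n_t(p).
\end{equation}
A core with an edge has no isolated vertex, so every $n_t(p)$ is non-empty. Also, whether a set of vertices has a common $t$-neighbour does not depend on $t$. The sets that have one form a $\Gamma$-invariant complex on $V(C)$. Call its connected components \emph{classes}.

Let $P$ be a class. Each $n_t(p)$ is a face, and two vertices in a common face have a common $t$-neighbour. So $n_t(P)$ lies in a single class $Q$, and likewise $n_{t^*}(Q)\subseteq P$. Hence $n_t(P)=Q$, and the pairs of type $t$ from $P$ to $Q$ form a connected bipartite graph. (We use disjoint copies of $P$ and $Q$ if $P=Q$.) Singletons are subuniverses, and $n_t$ takes subuniverses to subuniverses. So $P$, which equals $(n_{t^*}n_t)^k(p)$ for $p\in P$ and large $k$, is a subuniverse.

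Fix a component $D$ of $C$. It is $\Gamma$-invariant, because $p$ and $\alpha p$ have the same neighbours. If $P$ is a class in $D$ and $Q=n_t(P)$, then~\eqref{eq:nbr} shows that the classes in $D$ are the sets $\alpha P$ and $\alpha Q$ with $\alpha\in\Gamma$. Thus they form one or two $\Gamma$-orbits.

Call a non-empty $\Gamma$-invariant set $Y\subseteq V(D)$ \emph{good} if each of its vertices has a neighbour in $Y$, and $Y\cap P$ absorbs $P$ for each class $P$ that it meets. Each vertex of a good set has a neighbour of every type in that set, so a good set meets every class in $D$. The set $V(D)$ is good. Choose a minimal good set $Y$, and write $P_Y=P\cap Y$. In the next two claims, $P$ is any class in $D$, $t$ is any type, and $Q=n_t(P)$.

\begin{claim}\label{cl:conn}
The pairs of type $t$ from $P_Y$ to $Q_Y$ form a connected bipartite graph.
\end{claim}

\begin{claimpf}
Let $f$ witness both that $P_Y$ absorbs $P$ and that $Q_Y$ absorbs $Q$. Take $p,p'\in P_Y$, with $t$-neighbours $q,q'\in Q_Y$. Take a walk from $p$ to $p'$ in the bipartite graph between $P$ and $Q$. Let the $i$-th argument of $f$ follow this walk, while the earlier arguments alternate between $p'$ and $q'$, and the later ones between $p$ and $q$. The values of $f$ form a walk inside $Y$. Concatenating these walks for $i=1,2,\dots$ joins $f(p,\dots,p)=p$ to $f(p',\dots,p')=p'$. Finally, every vertex of $Q_Y$ has a $t^*$-neighbour in $P_Y$.
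\end{claimpf}

\begin{claim}\label{cl:full}
This bipartite graph is complete.
\end{claim}

\begin{claimpf}
Suppose not. We first find a class $P'$ and a proper subuniverse $Z_0$ of $P'_Y$ that absorbs $P'_Y$ and is invariant under the stabilizer of $P'$.

The subsets of $P_Y$ with a common $t$-neighbour in $Y$ form a compatible complex. It is connected by Claim~\ref{cl:conn}. It does not depend on $t$, so it is invariant under the stabilizer of $P$. If $P_Y$ is not a face, use Lemma~\ref{lem:complex}. If $P_Y$ has a proper ideal, use the least one. Otherwise
\[
Z_0=\{q\in Q_Y:P_Y\subseteq n_{t^*}(q)\}
\]
is a non-empty proper subset of $Q_Y$, and it absorbs $Q_Y$ by Lemma~\ref{lem:centre}. To check invariance, let $q\in Z_0$ and $\beta Q=Q$. By~\eqref{eq:nbr}, $n_{t^*}(\beta q)=\gamma\,n_{t^*}(q)$ for some $\gamma\in\Gamma$. This set contains $\gamma P_Y$ and lies in $P$. So $\gamma P=P$, and $\beta q\in Z_0$.

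Put $Z=\Gamma Z_0$. It meets each class $\alpha P'$ in exactly $\alpha Z_0$, so $Z\ne Y$. Call $U\subseteq Y$ \emph{admissible} if it is $\Gamma$-invariant and $U\cap P''$ absorbs $P''_Y$ for each class $P''$ that it meets. Then $Z$ is admissible. Let $n(U)$ be the set of neighbours of $U$ in $Y$. For admissible $U$, \eqref{eq:nbr} gives $n(U)=n_s(U)\cap Y$ for every type $s$. Since each vertex of $Y$ has an $s^*$-neighbour in $Y$, the operations that witness the absorptions for $U$ also witness those for $n(U)$. So $n(U)$ is admissible. By transitivity of absorption, a non-empty admissible set is good if each of its vertices has a neighbour in it.

If the classes in $D$ form two orbits, then $Z\cup n(Z)$ is therefore a good proper subset of $Y$. If they form one orbit, then $Z$ meets every class in $D$, so $n^{2k}(Z)=Y$ for large $k$ by Claim~\ref{cl:conn}. Hence some $U=n^k(Z)$ satisfies $U\ne Y$ and $n(U)=Y$, and this $U$ is good. Both cases contradict the minimality of $Y$.
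\end{claimpf}

Choose one vertex in each $P_Y$. Send each vertex of $D$ to the chosen vertex of its class, and fix all vertices outside $D$. By Claim~\ref{cl:full} this is an endomorphism. As $C$ is a core, all classes in $D$ are singletons. Since $n_t(p)$ is non-empty and lies in one class, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $\Hb$ is $\Gamma$-homomorphically equivalent to a basic graph, use~\eqref{eq:bar} and Proposition~\ref{prop:alg}.

Otherwise let $C$ be as in Lemma~\ref{lem:core}. It has an edge. Suppose it has a cyclic polymorphism, and let $D$ be a component. Choose $p,q\in V(D)$ and $t\in C(p,q)$, taking $p=q$ if $D$ has a loop. By Theorem~\ref{thm:unique} and~\eqref{eq:nbr}, $V(D)=\Gamma p\cup\Gamma q$. These two orbits are disjoint when $p\neq q$, since otherwise $p$ would have a loop. We have $\alpha t\in C(p,q)$ exactly when $t\in C(\alpha^{-1}p,q)$. By uniqueness of the $t^*$-neighbour of $q$, this happens exactly when $\alpha p=p$. So $C(p,q)$ is a block, and $\{p,q\}$ induces a basic graph. Moreover, $D$ maps to this graph: write each vertex as $\alpha p$ or $\alpha q$, switch it with $\alpha^{-1}$, and send it to $p$ or $q$ respectively. Thus $C$, and with it $\Hb$, is $\Gamma$-homomorphically equivalent to a basic graph, a contradiction.

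So $C$ has no cyclic polymorphism. By Theorem~\ref{thm:tools}(iii),(iv), $\CSP(C)$ is NP-complete on instances of large girth. Each such instance is $\Gb$ for a simple $G$, and $\Gb\to C$ is equivalent to $G\to_\Gamma H$. This proves hardness.

Finally, there are finitely many connected basic graphs. The criterion holds exactly when each component of $\Hb$ maps, with switching, to one of them that in turn maps to $\Hb$. The first condition is tested by Proposition~\ref{prop:alg}, and the second by exhaustive search over at most two vertices.
\end{proof}

\section{Intransitive groups}\label{sec:intrans}

Both parts of Theorem~\ref{thm:main}(c) start from digraphs. The following construction is that of Feder and Vardi~\cite{FV}, as refined by Bul\'in, Deli\'c, Jackson and Niven~\cite{BDJN}. We include a proof because we need polynomial size even when the number of relations is unbounded.

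\begin{lemma}\label{lem:digraph}
From a finite relational structure $\mathbf B$ one can compute, in polynomial time, a connected loopless digraph $D$ with at least one arc such that \hhom{D} and $\CSP(\mathbf B)$ are polynomially equivalent.
\end{lemma}

\begin{proof}
We may assume that $\mathbf B$ has a relation and that none of its relations is empty. A \emph{place} is a pair $(R,i)$, where $i$ is a coordinate of the relation $R$. Number the places $1,\dots,k$. For a set $I$ of places, let $Q_I$ be the oriented path made of $k+1$ forward arcs separated by $k$ segments. The $l$-th segment is a forward arc if $l\in I$, and is a zigzag (forward, backward, forward) otherwise. The digraph $D$ has a \emph{bottom} vertex for each element $b$ of $\mathbf B$, and a \emph{top} vertex for each pair $(R,\tau)$ with $\tau\in R$. We join $b$ to $(R,\tau)$ by a copy of $Q_I$ with $I=\{(R,i):\tau_i=b\}$. The vertices lie on levels $0,\dots,2k+1$, and each arc goes up one level.

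Suppose a levelled digraph is to be mapped to $Q_I$ preserving levels. This is possible exactly when $I$ contains every $l$ for which some directed path of three arcs has its middle arc going from level $2l-1$ to level $2l$. Necessity is clear. For sufficiency, consider a zigzag segment $a\to b\leftarrow c\to d$. Send the vertices on its lower level to $a$ if they have an in-neighbour, and to $c$ otherwise. Send those on its upper level to $d$ if they have an out-neighbour, and to $b$ otherwise.

Given an instance of $\CSP(\mathbf B)$, replace each constraint $R(x_1,\dots,x_r)$ by a new vertex, joined from each $x_i$ by a copy of $Q_{\{(R,i)\}}$. These paths have full height. So the resulting digraph maps to $D$ exactly when the instance is satisfiable.

Conversely, a connected input of \hhom{D} has at most $2k+2$ possible assignments of levels. Fix one. Each component $E$ of the part on levels $1,\dots,2k$ must map into a single path $Q_I$. Hence its bottom neighbours must have a common image $b$, and its top neighbours a common image $(R,\tau)$. If it has no neighbour of one kind, we introduce a new variable for that image. The only further requirement is that certain places, read off from $E$ and its incident arcs as above, be of the form $(R,i)$ with $\tau_i=b$. After the identifications, reject if a top variable is given places from two different relations. Otherwise each top variable imposes at most one constraint of $\mathbf B$, with some coordinates equated to bottom variables. This is an instance of $\CSP(\mathbf B)$.
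\end{proof}

\begin{theorem}\label{thm:intrans}
Suppose $\Gamma$ is not transitive on $\Ob$, and let $D$ be a connected loopless digraph with an arc. One can compute in polynomial time a simple mixed graph $H_D$ such that \hhom{D}, \shom{H_D} and \mhom{H_D} are polynomially equivalent.
\end{theorem}

\begin{proof}
Both $\Gamma$ and $\Gamma^*$ have at least two orbits on $\Ob$. There are $s,t\in\Omega$ such that $\bar s$ and $\bar t$ lie in different $\Gamma$-orbits and in different $\Gamma^*$-orbits. To find them, take two points in different $\Gamma$-orbits. If they share a $\Gamma^*$-orbit, replace a suitable one of them by a point outside that orbit.

Define the \emph{label} of a type $r$ to be the $\Gamma^*$-orbit of $\bar r$. Then $s$ and $t$ have different labels, and so do $s^*$ and $t^*$. In a simple graph, switching at $v$ does not change the label of the type from $u$ to $v$, while switching at $u$ permutes the labels. So whether two edges have the same label at a common end $u$ is invariant under switching.

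The graph $H_D$ is bipartite, with left side $V(D)$ and right side $A(D)$. For each arc $a=(x,y)$ put $H_D(x,a)=\{s\}$ and $H_D(y,a)=\{t\}$. A \emph{pattern} is a simple bipartite mixed graph, with a left and a right side, in which every edge has type $s$ or $t$ from left to right. We call this type the \emph{kind} of the edge. In a pattern, two edges with a common end have the same kind exactly when they have the same label there.

Testing whether a pattern has a side-preserving homomorphism to $H_D$ reduces to \hhom{D}. For each right vertex, identify its neighbours along edges of kind $s$, and likewise for kind $t$, creating a new vertex if there are none. Then join the two resulting vertices by an arc.

Let $G$ be a connected input of \mhom{H_D} with an edge. Reject unless $G$ is simple and bipartite. Now $G\to_\Gamma H_D$ if and only if $G$ can be switched to a pattern with a side-preserving homomorphism to $H_D$. By the invariance above, such a pattern is determined by the choice of sides and the kind of one edge. So there are at most four candidates $G'$. By Lemma~\ref{lem:switch}, $G$ can be switched to $G'$ exactly when the equations $\pi_u\pi_v^*\Gb(u,v)=\overline{G'}(u,v)$ have a common solution. Each equation confines $(\pi_u,\pi_v)$ to the empty set or to a coset of a subgroup of $\Gamma\times\Gamma$. So Theorem~\ref{thm:tools}(v) applies, and \mhom{H_D} reduces to \hhom{D}.

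It remains to reduce \hhom{D} to \shom{H_D}. Replacing $D$ by its core changes neither problem, so assume $D$ is a core. Let $E$ be a connected loopless digraph, and fix $v\in V(E)$. For $x\in V(D)$, let $E_x$ be obtained from disjoint copies of $E$ and $D$ by identifying $v$ with $x$. If $E\to D$, then $E_x\to D$ for some $x$, and so $H_{E_x}\to H_D$.

Conversely, let $f$ witness $H_{E_x}\to_\Gamma H_D$. By connectivity and the invariance above, $f$ either preserves the sides everywhere or exchanges them everywhere, and the same is true of the kinds. Let $g$ be the restriction of $f$ to $H_D$. Then $g^2$ preserves sides and kinds, so it comes from an endomorphism of the core $D$. Hence $g$ is a bijection, and $g^k$ is the identity for some $k\ge1$. The map $g^{k-1}f$ is the identity on $H_D$, so it preserves sides and kinds everywhere. It therefore gives $E_x\to D$. Thus $E\to D$ if and only if $H_{E_x}\to_\Gamma H_D$ for some $x$.
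\end{proof}

\section{Parallel edges and non-Abelian groups}\label{sec:multi}

In this section $n=0$, and $\Gamma\le S_m$ is transitive and non-Abelian. We again fix a digraph $D$ with at least one arc. Parallel edges are switched together, so Abelianization no longer captures the problem. We will use them to express lists in a homomorphism problem for an uncoloured graph $L$, which we now construct.

A \emph{position} is a pair $(i,j)$ of integers with $0\le i,j\le10$ and $i+j\ge10$. For $1\le i\le4$, the position $(i,10-i)$ holds a set $A_i$ of vertices of $L$. Here $A_1=V(D)$ and $A_4=A(D)$, while $A_2$ and $A_3$ are copies of $V(D)\times A(D)$. Every other position holds a single vertex. Let $e$ be the vertex at $(0,10)$ and $z$ the vertex at $(10,0)$.

Two vertices, possibly equal, are adjacent when their positions differ by at most one in each coordinate, with one exception. For $i=1,2,3$, the only edges between $A_i$ and $A_{i+1}$ are those of the paths
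\[
x,\ (x,a)_2,\ (x,a)_3,\ a\qquad(x\in V(D),\ a\in A(D)).
\]
In particular, every vertex of $L$ has a loop. Let $Y$ be the set of vertices with $j=10$. Let $P$ consist of all vertices except the $(x,a)_2$ for which $x$ is not the tail of $a$, and the $(x,a)_3$ for which $x$ is not the head of $a$. Note that $e\in Y\subseteq P$ and $z\in P\setminus Y$.

A \emph{list instance} is a graph $J$ in which each vertex has one of the lists $V(L)$, $P$, $\{e,z\}$ or $\{z\}$, and in which some vertices are \emph{flagged}. A \emph{solution} is a homomorphism $J\to L$ that respects the lists and maps the flagged vertices into $Y$.

\begin{lemma}\label{lem:list}
With an oracle for \hhom{D}, one can decide in polynomial time whether a list instance has a solution. If it does, one can find a solution $\varphi_0$ such that $\varphi^{-1}(Y)\subseteq\varphi_0^{-1}(Y)$ for every solution $\varphi$.
\end{lemma}

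\begin{proof}
Ignore the flags until the end. Let $U$ be the set of vertices with list $\{e,z\}$ or $\{z\}$. Partition $U$ into \emph{clusters}, the classes of the transitive closure of the relation $\dist(u,v)<10$ on $U$. Since $\dist(e,z)\ge10$ in $L$, every list homomorphism is constant on each cluster.

We maintain a union $Z$ of clusters that every list homomorphism sends to $z$. Initially $Z$ consists of the clusters that contain a vertex with list $\{z\}$. For a cluster $C$ outside $Z$, put
\[
V_i(C)=\{v:\dist(v,C)=i,\ \dist(v,Z)=10-i\}\qquad(1\le i\le4).
\]
These vertices lie outside $U$. A list homomorphism that sends $C$ to $e$ must send $V_i(C)$ into $A_i$, since the two coordinates of the image are at most $i$ and $10-i$.

Test whether the subgraph induced by $V_1(C)\cup\dots\cup V_4(C)$ has a list homomorphism sending each $V_i(C)$ into $A_i$. The unknowns are vertices and arcs of $D$. Edges and lists only impose equalities among these vertices and the ends of these arcs, so the test is an instance of \hhom{D}. If it fails, add $C$ to $Z$. Repeat until every remaining cluster passes the test. By fixing variables one at a time we can also find the required homomorphisms: it is standard that a homomorphism to the core of $D$ can be found with an oracle for \hhom{D}.

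Now put $E=U\setminus Z$, and assign to each vertex $v$ the position
\[
\bigl(\min\{\dist(v,E),10\},\ \min\{\dist(v,Z),10\}\bigr).
\]
This is a position because $\dist(E,Z)\ge10$. Adjacent vertices get positions that differ by at most one in each coordinate. The vertices of $E$ get the position of $e$, and those of $Z$ get the position of $z$. For $1\le i\le 4$, the vertices at $(i,10-i)$ are exactly those in the sets $V_i(C)$ with $C\subseteq E$. The sets belonging to different clusters are disjoint and non-adjacent, since different clusters are at distance at least $10$. So the homomorphisms found by the tests combine with the positions to give a list homomorphism $\varphi_0$.

We have $\varphi_0(v)\in Y$ exactly when $\dist(v,Z)\ge10$. This inequality is necessary for any list homomorphism to send $v$ into $Y$. Hence the instance has a solution if and only if $\varphi_0$ respects the flags, and in that case $\varphi_0$ is as required.
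\end{proof}

Next we choose the colour sets. Let $\Delta$ be the $N$-orbit of colour $1$. Since $N$ is a non-trivial normal subgroup of a transitive group, all its orbits have size $|\Delta|\ge2$. For non-empty $T,X\subseteq\Omega$ put
\[
\Phi(T,X)=\{gN\in\Gamma/N:\ g\in\Gamma,\ gT\subseteq X\}.
\]
By Lemma~\ref{lem:switch}, $G\to_\Gamma H$ if and only if there are a map $f$ and elements $q_v$ of the Abelian group $\Gamma/N$ such that
\begin{equation}\label{eq:system}
q_uq_v\in\Phi\bigl(G(u,v),H(f(u),f(v))\bigr)\qquad\text{for every edge }uv,
\end{equation}
where $\Phi(T,\emptyset)=\emptyset$.

The set $\Phi(T,\Delta)$ is empty or a coset. Suppose $X$ is a single colour of $\Delta$, or $\Delta$ with one colour removed. Since $N$ is transitive on $\Delta$,
\begin{equation}\label{eq:same}
\Phi(T,X)=\Phi(T,\Delta)\ \text{ if }|T|\le|X|,\qquad\Phi(T,X)=\emptyset\ \text{ otherwise.}
\end{equation}
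When $|\Delta|\ge3$ this provides three nested colour sets that impose the same conditions on the switches. When $|\Delta|=2$ we need a substitute for the third set.

\begin{lemma}\label{lem:W}
If $|\Delta|=2$, there is a set $W$ of at least two colours, containing $1$ and meeting each $N$-orbit at most once, such that every $\Phi(T,W)$ is empty or a coset of a subgroup of $\Gamma/N$.
\end{lemma}

\begin{proof}
Let $M$ be the kernel of the action of $\Gamma$ on $\Ob$. Then $A=\Gamma/M$ is Abelian and acts regularly on $\Ob$. Also $|A|\ge2$, since otherwise $m=2$ and $\Gamma$ is Abelian.

Suppose $|A|$ is even. Choose $g\in\Gamma$ whose image in $A$ has order two, and let $W=\{1,g(1)\}$. If $|T|=1$, then $\Phi(T,W)$ is a coset of $M\langle g\rangle/N$. If $|T|=2$, the elements taking $T$ to $W$, if any, form a coset of the setwise stabilizer of $W$. If $|T|>2$, there are none.

Suppose $|A|$ is odd. View $M$ as a subgroup of $\mathbb Z_2^{\Ob}$, on which conjugation acts through $A$ by permuting coordinates. For $\mu\in M$, the product of the $|A|$ conjugates of $\mu$ by the elements of $A$ is a constant vector. It is congruent to $\mu^{|A|}=\mu$ modulo $N$. There are only two constant vectors, so $|M/N|\le2$.

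Choose $g\in\Gamma$ of odd prime order, and let $W$ be the $\langle g\rangle$-orbit of $1$. The group $\langle g\rangle$ acts freely on $\Ob$, so $W$ meets each $N$-orbit at most once. The set $\Phi(T,W)$ is a union of cosets of $N\langle g\rangle/N$. It lies in a single coset of $M\langle g\rangle/N$, since $M\langle g\rangle$ is the stabilizer of the block of $\Ob$ formed by the orbits that meet $W$. The first subgroup has index at most two in the second, so $\Phi(T,W)$ is empty or a coset.
\end{proof}

\begin{theorem}\label{thm:multi}
Let $\Gamma\le S_m$ be transitive and non-Abelian. From a digraph $D$ with an arc one can compute, in polynomial time, an $m$-edge-coloured graph $H$ such that \mhom{H} and \hhom{D} are polynomially equivalent.
\end{theorem}

\begin{proof}
If $|\Delta|\ge3$, let $S$ be $\Delta$ with one colour other than $1$ removed, and let $W=\Delta$. If $|\Delta|=2$, let $S=\Delta$, and take $W$ from Lemma~\ref{lem:W}.

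The graph $H$ has a \emph{plain} vertex for each $x\in V(L)$, and a \emph{gadget} over each $x\in P$. The gadget over $z$ is one vertex with loops of all colours in $S$. Every other gadget consists of two vertices joined by the colour set $S$. In the gadget over $e$, both vertices also have a loop of colour $1$. Whenever $x$ and $y$ are adjacent in $L$, including when $x=y$, join the plain vertex $x$ by colour $1$ to the plain vertex $y$ and to every vertex of the gadget over $y$. There are no edges between different gadgets. Finally, make the following change over $Y$.
\begin{itemize}
\item If $|\Delta|\ge3$, replace $S$ by $W$ in the gadgets over $Y$.
\item If $|\Delta|=2$, replace $\{1\}$ by $W$ on all edges and loops among the plain vertices in $Y$.
\end{itemize}
The natural projection from $H$ to $L$ preserves adjacency.

Let $G$ be an input. Call a map $f:V(G)\to V(H)$ \emph{feasible} if all the sets on the right of~\eqref{eq:system} are non-empty. Call an edge $uv$ \emph{light} if $|G(u,v)|=1$, \emph{heavy} if $G(u,v)$ has at least two colours and lies in one $N$-orbit, and \emph{wide} otherwise. A vertex is \emph{heavy} if it is incident with a heavy edge. A \emph{piece} is a component of the subgraph induced by the heavy vertices.

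A feasible map sends each heavy edge into a gadget, and hence sends each piece into a single gadget. It can send a wide edge only to a $W$-edge between plain vertices, and only when $|\Delta|=2$. So we reject $G$ if it has a wide edge $uv$ such that $|\Delta|\ge3$, or $u$ or $v$ is heavy, or $\Phi(G(u,v),W)=\emptyset$.

Otherwise form a list instance $J(G)$ by contracting each piece to a vertex. Vertices that are not heavy get the list $V(L)$. A piece gets
\begin{itemize}
\item the list $P$, if it is bipartite;
\item the list $\{e,z\}$, if it is not bipartite but its heavy edges form a bipartite graph;
\item the list $\{z\}$, otherwise.
\end{itemize}
If $|\Delta|\ge3$, flag each piece that contains an edge whose colour set is a whole $N$-orbit. If $|\Delta|=2$, flag the ends of the wide edges.

By~\eqref{eq:same}, the list and flag of a piece describe exactly the gadgets to which it can be mapped feasibly. So every feasible map projects to a solution of $J(G)$. Conversely, every solution lifts to a feasible map: send the pieces into the appropriate gadgets, and all other vertices to plain vertices. Here we use that different pieces are non-adjacent, and that each edge leaving a piece is light.

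Reject if $J(G)$ has no solution. Otherwise let $f_0$ be such a lift of the solution $\varphi_0$ from Lemma~\ref{lem:list}.

\begin{claim}\label{cl:best}
For every feasible $f$ and every edge $uv$, with $T=G(u,v)$,
\[
\Phi(T,H(f(u),f(v)))\subseteq\Phi(T,H(f_0(u),f_0(v))).
\]
\end{claim}

\begin{claimpf}
If $|\Delta|\ge3$, both sides equal $\Phi(T,\Delta)$ by~\eqref{eq:same}. So let $|\Delta|=2$. Suppose $H(f(u),f(v))=W$. Then $f$ sends $u$ and $v$ to plain vertices in $Y$, so they are not heavy. By the choice of $\varphi_0$, the map $f_0$ also sends them to plain vertices in $Y$, and the two sides are equal.

Otherwise the left side is $\Phi(T,\Delta)$, and $uv$ is not wide. The right side is also $\Phi(T,\Delta)$, unless $H(f_0(u),f_0(v))=W$. In that case $uv$ is light, and $\Phi(T,\Delta)=\Phi(T,\{1\})\subseteq\Phi(T,W)$.
\end{claimpf}

Hence $G\to_\Gamma H$ if and only if the system~\eqref{eq:system} is solvable for $f=f_0$. Its right-hand sides are cosets in an Abelian group, so Theorem~\ref{thm:tools}(v) decides this. Thus \mhom{H} reduces to \hhom{D}.

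For the reverse reduction, let $E$ be a digraph. We build a list instance $J$, in which unspecified lists are $V(L)$. Take a vertex $e'$ with list $\{e,z\}$, a vertex $z'$ with list $\{z\}$, and a flagged vertex $y'$ joined to $e'$ by a path of length two. Add the vertices of $E$, each adjacent to $e'$. For each arc $a=(u,v)$ of $E$, add a vertex $a$ together with
\begin{itemize}
\item a path of length six from $a$ to $z'$;
\item a path $u,u_2,u_3,a$ in which $u_2$ has list $P$;
\item a path $v,v_2,v_3,a$ in which $v_3$ has list $P$.
\end{itemize}
All interior vertices of these paths are new.

In a solution $\varphi$, the flag forces $\varphi(e')=e$. Each arc $a$ gives two paths of length ten from $e'$ to $z'$, and these must follow the positions $(i,10-i)$. The lists $P$ then say that $\varphi(a)$ is an arc of $D$ from $\varphi(u)$ to $\varphi(v)$. So $E\to D$. Conversely, any homomorphism $E\to D$ extends to a solution in this way, with the path from $e'$ to $y'$ sent to $e$.

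Form $G$ from $J$ by giving every edge colour $1$ and making the following attachments, all on new vertices:
\begin{itemize}
\item at each vertex with list $P$, a pendant edge with colour set $S$;
\item at $z'$, a triangle whose three edges have colour set $S$;
\item at $e'$, a triangle whose edges have colour sets $S$, $S$ and $\{1\}$;
\item at $y'$, a pendant edge with colour set $W$.
\end{itemize}
The vertices that receive attachments are pairwise non-adjacent in $J$. So $J(G)$ is $J$, except that $y'$ has list $P$ when $|\Delta|\ge3$, and has an extra flagged neighbour when $|\Delta|=2$. If $G\to_\Gamma H$, then $J(G)$ has a solution, and so $E\to D$. If $E\to D$, then the solution described above lifts to a homomorphism $G\to H$ without any switching, because $1\in S\cap W$ and $S\subseteq\Delta$. This completes the proof.
\end{proof}

Lemma~\ref{lem:digraph} and Theorems~\ref{thm:intrans} and~\ref{thm:multi} together prove Theorem~\ref{thm:main}(c).

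\section{Conclusion}

For $m$-edge-coloured graphs, Theorem~\ref{thm:main} covers every group and every target, with or without parallel edges in the input. Each group either has the explicit list of tractable targets in part (b), or encodes all CSPs as in part (c). The same is true of $(m,n)$-mixed graphs with simple inputs. We have kept the inputs loopless because a switch at a loop needs a convention. If $N$ is trivial and a switch acts at both ends of a loop, then part (b) also holds for inputs with loops, by Proposition~\ref{prop:alg}.

One case is covered only by the non-structural dichotomy of part (a). It is \mhom{H} when $n\ge1$, $\Gamma$ is transitive on $\Ob$, and $N$ is non-trivial. The construction of Section~\ref{sec:multi} uses loops that carry a single type, and these need not exist when there are arcs. We do not know which of these groups encode all CSPs.

\end{document}
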